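\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\on}{\operatorname}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\s}{{\scriptscriptstyle\leqslant}}
\newcommand{\n}{{\scriptscriptstyle\lhd}}
\newcommand{\car}{\curvearrowright}

\begin{document}
\title{Local functional equations for zeta functions of virtually nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subgroup and normal zeta functions of a finitely generated virtually nilpotent group are finite sums of Euler products. Sulca proved that these products satisfy local functional equations in Hirsch length 3 and asked what happens in higher rank. We answer his questions by means of a reciprocity law for lattices. For subgroups, the functional equations hold in every Hirsch length and every nilpotency class. For normal subgroups they hold in class 2, and in arbitrary class the inversion of the prime turns a local factor into another explicit counting function. This gives a necessary and sufficient condition for a functional equation and proves Voll's conjecture on the degree of local submodule zeta functions. We also show that Voll's homogeneity condition is not necessary for a functional equation.
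\end{abstract}

\maketitle

\section{Introduction}
\noindent Grunewald, Segal and Smith \cite{GSS} attached to a finitely generated group $G$ the Dirichlet series
$$\zeta_G^\s(s)=\sum_{A\leq G}[G:A]^{-s}\qquad\mbox{and}\qquad \zeta_G^\n(s)=\sum_{A\lhd G}[G:A]^{-s},$$
where the sums run over subgroups of finite index. Consider first a $\mf{T}$-group $N$, that is, a finitely generated torsion-free nilpotent group. Let $h=h(N)$ be its Hirsch length and $c$ its class, and put $D=\sum_{i=0}^{c-1}h(N/Z_i(N))$, where $(Z_i(N))$ is the upper central series. Both zeta functions of $N$ are Euler products of rational functions in $p^{-s}$. The following is known about their factors at almost all primes $p$.
\begin{enumerate}[(V1)]
\item $\zeta_{N,p}^\s(s)|_{p\to p^{-1}}=(-1)^hp^{\binom h2-hs}\zeta_{N,p}^\s(s)$ \cite[Corollary 1.1]{V1}.
\item $\zeta_{N,p}^\n(s)|_{p\to p^{-1}}=(-1)^hp^{\binom h2-Ds}\zeta_{N,p}^\n(s)$ if $c\leq2$ \cite[Theorem C]{V1}. More generally this holds under a \emph{homogeneity condition} \cite[Theorem 1.2]{V2}. Lee and Voll \cite{LV} extended the latter result to homogeneous nilpotent representations of quivers.
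\item In general $\zeta_{N,p}^\n(s)$ satisfies no such equation \cite[Theorem 2.39]{dSW}.
\end{enumerate}
Voll conjectured that $\zeta_{N,p}^\n(s)$ nevertheless always has degree $-D$ in $p^{-s}$, and more generally predicted the behaviour at $s=-\infty$ of the submodule zeta functions of nilpotent algebras of endomorphisms \cite[Conjecture 1.11]{V2}. He proved this in the homogeneous case. In \cite[\S1.1]{V2} he also raised the problem of interpreting the inverted local factor in general, and the possibility that homogeneity is necessary for a functional equation.

\medskip

Now let $G$ contain $N$ as a normal subgroup of finite index, and put $P=G/N$. Sorting the subgroups $A$ according to $H=AN$ expresses $\zeta_G^\s(s)$ and $\zeta_G^\n(s)$ in terms of the finitely many \emph{partial zeta functions}
$$\zeta_H^{H,\s}(s)=\sum_{A\leq H:\ AN=H}[H:A]^{-s}\qquad\mbox{and}\qquad\zeta_G^{H,\n}(s)=\sum_{A\lhd G:\ AN=H}[H:A]^{-s}.$$
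Each of these is an Euler product \cite[Proposition 2.2]{S1}. Almost all of their factors were computed in \cite{dSMS} for abelian $N$, and by Sulca \cite{S2} for $h=3$. By inspecting his formulae, Sulca found local functional equations \cite[Corollaries 2.7 and 2.18]{S2}. He asked whether they persist in higher rank, for subgroups and subrings in general and for normal subgroups in class 2. He also asked whether the equation for subrings is independent of the multiplication \cite[Questions 1 and 2]{S2}, and announced positive answers for some rings of rank 4.

We answer both questions affirmatively, and we treat normal subgroups in every class. Let $V$ be the rational Lie algebra of $N$, viewed as a representation of $P$. Let $m_\chi$ be the multiplicities of the complex irreducible characters in $V$, and put
$$\nu=\sum_\chi\binom{m_\chi}{2},\qquad h_0=\dim V^P,\qquad r_p=\mbox{the length of the $\mb{Q}_p[P]$-module }V\otimes\mb{Q}_p.$$
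With no hypothesis on $G$, the local factors at almost all $p$ satisfy
\begin{align}
\zeta_{G_p}^{G_p,\s}(s)|_{p\to p^{-1}}&=(-1)^{r_p}p^{\nu+h-h_0-hs}\,\zeta_{G_p}^{G_p,\s}(s),\label{intro1}\\
\zeta_{G_p}^{N_p,\n}(s)|_{p\to p^{-1}}&=(-1)^{r_p}p^{\nu-Ds}\,\zeta_p^{\flat}(s).\label{intro2}
\end{align}
Here $\zeta^\flat_p(s)$ counts the $P$-stable sublattices that are invariant under an explicit $p$-adic deformation of the adjoint action. It equals $\zeta_{G_p}^{N_p,\n}(s)$ when $N$ is homogeneous, and in particular when $c\leq2$. Equation (\ref{intro2}) has consequences that are new already for $G=N$. It proves Voll's conjecture (Corollary \ref{cor:voll}). It shows that a functional equation holds exactly when $\zeta_p^\flat(s)=\zeta_{G_p}^{N_p,\n}(s)$. In class at most 3, and for graded algebras of any class, we show that this happens exactly when the local factor equals that of the associated graded module (Theorem \ref{thm:criterion}). We do not know whether this last description is valid in all cases. Finally, a Lie ring of rank 8 shows that homogeneity itself is not necessary (Proposition \ref{prop:example}).

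All of this rests on one reciprocity law, Theorem \ref{thm:rec}, modelled on Stanley's reciprocity for lattice points in cones \cite{St}. As in the work of Denef and Meuser \cite{DM} and of Voll \cite{V1}, we combine Denef's formula \cite{Den} with Poincar\'e duality. Those authors use homogeneity to reach projective varieties. We resolve an affine orbit closure instead, and show that the resulting non-complete varieties have the cohomology of their fibres over the origin. This step uses the convexity argument of Kempf and Ness \cite{KN}; compare the retractions in \cite{Ne}.

\medskip

Section \ref{sec:good} translates the problem from groups to rings and fixes the meaning of $p\to p^{-1}$. Section \ref{sec:int} proves the reciprocity law. Section \ref{sec:fe} states the functional equations and their consequences, and Section \ref{sec:proofs} proves them.

\medskip

{\em Notation and conventions}

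\smallskip
\noindent Given a number field $k$, we denote by $K$ a finite extension of a non-archimedean completion of $k$. Its valuation ring is $\oo$, with uniformizer $\pi$, normalized valuation $v$ and residue field $\mb{F}_q$. ``For almost all $\oo$'' means for all such $\oo$ except those lying over finitely many primes of $k$. For a lattice $L$ we write $L_\oo=L\otimes\oo$ and $L_p=L\otimes\mb{Z}_p$. Rings need not be associative. Fixed points of $P$ are indicated by a superscript $P$.

\section{Local factors at good primes}\label{sec:good}
\noindent Let $G$, $N$ and $P$ be as above. Let $G_p$ be the completion of $G$ with respect to its normal subgroups that lie in $N$ and have $p$-power index there. The closure $N_p$ of $N$ is its pro-$p$ completion. The factors at $p$ of the partial zeta functions are the corresponding series for $N_p\lhd G_p$.

It suffices to study $\zeta_G^{G,\s}(s)$ and $\zeta_G^{N,\n}(s)$. For subgroups this is clear. For normal subgroups, $\zeta_G^{H,\n}(s)$ agrees at almost all primes with $\zeta_{G'}^{N',\n}(s)$, where $G'$ is a quotient of $G$ in which the image $N'$ of $N$ is a $\mf{T}$-group \cite[Proposition 2.12 and proof of Corollary 2.13]{S2}.

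\subsection{From groups to rings}
Let $L$ be a ring additively isomorphic to $\mb{Z}^h$ on which $P$ acts by automorphisms. Put
$$\zeta^\s_{P\car L_\oo}(s)=\sum_B[L_\oo:B]^{1-s}[L_\oo^P:B^P]^{-1}\qquad\mbox{and}\qquad\zeta^\n_{P\car L_\oo}(s)=\sum_B[L_\oo:B]^{-s}.$$
The first sum runs over the $P$-stable $\oo$-subalgebras of finite index, the second over the $P$-stable $\oo$-ideals of finite index. If $p\nmid|P|$, then all derivations $P\to L_\oo/B$ are inner and $(L_\oo/B)^P=L_\oo^P/B^P$. Hence $|\on{Der}(P,L_\oo/B)|=[L_\oo:B]/[L_\oo^P:B^P]$, and these are the local factors of the series in Sulca's questions. The following linearization is indicated in \cite[\S2.3]{S2} for class 2; see also \cite{S3}. We include a proof.

\begin{proposition}\label{prop:lin}
There are an action of $P$ on the rational Lie algebra $V$ of $N$ and a $P$-stable Lie lattice $L\subset V$ such that, for almost all $p$,
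$$\zeta_{G_p}^{G_p,\s}(s)=\zeta^\s_{P\car L_p}(s)\qquad\mbox{and}\qquad\zeta_{G_p}^{N_p,\n}(s)=\zeta^\n_{P\car L_p}(s).$$
\end{proposition}
\begin{proof}
The group $G$ embeds in an extension of $P$ by the Mal'cev completion $\exp(V)$. This extension splits by induction on $c$, since $H^2(P,-)$ vanishes on $\mb{Q}[P]$-modules. So $G\subset\exp(V)\rtimes P$. Choose a $P$-stable lattice $L\subset V$, and scale it so that it is a Lie ring.

For almost all $p$ we have $N_p=\exp(L_p)$, and $\log$ is an index-preserving bijection from open subgroups to open subrings under which normal subgroups correspond to ideals \cite[\S4]{GSS}. For almost all $p$ the group $N_p$ also contains the $\exp(V)$-components of a finite generating set of $G$, so $G_p=N_p\rtimes P$. This gives the second equality.

Assume also that $p\nmid|P|$. By the Schur--Zassenhaus theorem, $N_p$ acts transitively on the set of its complements in $G_p$. Give this set the invariant probability measure. Let $\mc{A}_m$ be the finite set of subgroups $A$ of index $m$ with $AN_p=G_p$. For $A\in\mc{A}_m$, let $w(A)>0$ be the measure of the set of complements contained in $A$. The function $w$ is invariant under conjugation, so
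$$|\mc{A}_m|=\int\sum_{A\in\mc{A}_m,\ A\supseteq P'}w(A)^{-1}\,dP'=\sum_{A\in\mc{A}_m,\ A\supseteq P}w(A)^{-1}.$$
The subgroups in the last sum are the $B\rtimes P$ with $B\leq N_p$ a $P$-stable subgroup of index $m$. The complements inside $B\rtimes P$ are the $B$-conjugates of $P$. Thus $w(B\rtimes P)$ is the Haar measure of $BN_p^P\subseteq N_p$, which is $[N_p^P:B^P]/[N_p:B]$. Applying $\log$ gives the first equality.
\end{proof}

\subsection{The inversion of the prime}
An \emph{exponential sum} is a function $f\mapsto\sum_ic_i\alpha_i^f$ on $\mb{Z}$, where the sum is finite, $c_i\in\mb{C}$ and $\alpha_i\in\mb{C}^*$. By Vandermonde's determinant, it is determined by its values at $f\geq1$.

Each generating function $\Phi(\bt)$ considered below can also be formed over the unramified extension of $\oo$ of degree $f$. This gives a sequence $\Phi_f(\bt)$ with $\Phi_1=\Phi$. For a Dirichlet series the variable is $t=q^{-fs}$. Suppose that $\Phi_f=Q_f/Q'_f$ for all $f\geq1$, where $Q_f$ and $Q'_f$ are polynomials in $\bt$ whose coefficients are exponential sums, and $Q'_f\neq0$ for all $f\neq0$. The same quotient then defines $\Phi_f$ for $f<0$, and cross-multiplying shows that the result is independent of the choice of $Q$ and $Q'$. We put
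$$\Phi(\bt)|_{q\to q^{-1}}=\Phi_{-1}(\bt^{-1}).$$
This is the operation used in \cite{DM,V1,V2}: in a formula involving numbers of points of varieties over $\mb{F}_q$, it inverts $q$, $\bt$ and the Frobenius eigenvalues. See also \cite[\S4]{Ro}. If $\Phi_f=W(q^f,\bt)$ for a fixed rational function $W$, it gives $W(q^{-1},\bt^{-1})$. For groups the operation is defined through Proposition \ref{prop:lin}.

\section{Local zeta functions as $p$-adic integrals}\label{sec:int}

\subsection{The reciprocity law}\label{sub:setting}
Let $V$ be a finite-dimensional vector space over a number field $k$, and let $S\subseteq\on{End}_k(V)$ be a semisimple unital subalgebra. Let $\mu_1,\ldots,\mu_l$ be multilinear maps, each from some power $V^a$ ($a\geq1$) to $V$. We make one assumption, which concerns only those $\mu_j$ that have a single argument:
\begin{equation}\label{nil}
\begin{gathered}\mbox{there are $S$-submodules $0=Z_0\subseteq Z_1\subseteq\cdots\subseteq Z_c=V$}\\ \mbox{such that $\mu_j(Z_i)\subseteq Z_{i-1}$ for every linear $\mu_j$ and all $i\geq1$.}\end{gathered}
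\end{equation}
Fix a full lattice $L\subset V$ over the integers of $k$, and put $S_\oo=(S\cap\on{End}L)\otimes\oo$. Let $V=\bigoplus_\sigma V_\sigma$ be the isotypic decomposition under $S$.

For almost all $\oo$, the order $S_\oo$ is maximal and is a product of matrix rings over unramified extensions $\oo_\alpha$ of $\oo$, of degrees $f_\alpha$ say. By Morita equivalence, $S_\oo$-lattices are then projective, and two of them are isomorphic if they span isomorphic modules over $K$. Moreover $\on{End}_{S_\oo}(L_\oo)\cong\prod_\alpha\on{M}_{m_\alpha}(\oo_\alpha)$. Put
$$r=\sum_\alpha m_\alpha,\qquad\nu=\sum_\alpha f_\alpha\binom{m_\alpha}2,\qquad n=\sum_\alpha f_\alpha m_\alpha^2.$$
Thus $r$ is the length of $V\otimes K$ over $S\otimes K$. The numbers $\nu$ and $n$ do not depend on $\oo$: they are the sums of $\binom m2$ and of $m^2$ over the multiplicities $m$ of the simple modules in $V\otimes\bar k$.

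For an $S_\oo$-submodule $B\subseteq L_\oo$ of finite index, put $\bt^B=\prod_\sigma t_\sigma^{\ell_\sigma}$, where $\ell_\sigma$ is the length over $\oo$ of the $\sigma$-component of $L_\oo/B$. Among such submodules consider
\begin{align*}
\mc{B}&=\{B:\ \mu_j(B,\ldots,B)\subseteq B\mbox{ for all }j\},\\
\mc{B}^\circ&=\{B:\ B\subseteq\pi L_\oo\mbox{ and }\mu_j(B,\ldots,B)\subseteq\pi B\mbox{ for all }j\}.
\end{align*}
Let $\Phi(\bt)=\sum_{B\in\mc{B}}\bt^B$ and $\Phi^\circ(\bt)=\sum_{B\in\mc{B}^\circ}\bt^B$.

\begin{theorem}\label{thm:rec}
For almost all $\oo$, the functions $\Phi_f$ and $\Phi^\circ_f$ are defined for all $f\neq0$, and
$$\Phi(\bt)|_{q\to q^{-1}}=(-1)^rq^\nu\,\Phi^\circ(\bt),\qquad\qquad\Phi(\bt^{-1})=(-1)^rq^{-\nu}\,\Phi^\circ_{-1}(\bt).$$
\end{theorem}

\subsection{An orbit closure and its resolution}
Let $C=\on{End}_S(V)$, and let $\A$ be the algebraic group of units of $C$. It has dimension $n$, and over $\bar k$ it is a product of general linear groups. Let $W=C\oplus W_1\oplus\cdots\oplus W_l$, where $W_j$ is the space of $V$-valued multilinear maps with as many arguments as $\mu_j$. The group $\A$ acts linearly on $W$ from the right by
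$$(x,\lambda_1,\ldots,\lambda_l)g=(xg,\lambda_1^g,\ldots,\lambda_l^g),\qquad\lambda^g(y_1,\ldots,y_a)=g^{-1}\lambda(gy_1,\ldots,gy_a).$$
Put $w=(1,\mu_1,\ldots,\mu_l)$, and let $X\subseteq W$ be the Zariski closure of $w\A$. The orbit is the graph of a morphism on $\A$, so it is closed in the open set $\{\det x\neq0\}$ of $W$. We may therefore identify $\A$ with $X\cap\{\det x\neq0\}$.

We claim that $0\in X$. Choose $S$-stable complements $M_i$ of $Z_{i-1}$ in $Z_i$, and let $g(\tau)\in\A$ act on $M_i$ by $\tau^{c+i}$. Then $g(\tau)$ multiplies the component $M_{i_1}\times\cdots\times M_{i_a}\to M_i$ of $\mu_j$ by $\tau^{(a-1)c+i_1+\cdots+i_a-i}$. The exponent is positive if $a\geq2$. If $a=1$, it is positive for every non-zero component by (\ref{nil}). So $wg(\tau)\to0$ as $\tau\to0$.

Resolution of singularities and principalization in characteristic zero can be made functorial for smooth morphisms, and hence equivariant \cite[Theorems 3.35 and 3.36, Proposition 3.9.1]{Ko}. Apply them to $X$ and to the $\A$-stable ideal $(\det x)$. We obtain a smooth $k$-variety $Y$ with an action of $\A$ and a proper equivariant morphism $\rho:Y\to X$ that is an isomorphism over $\A$. The complement $Y\setminus\A$ is a simple normal crossings divisor, with smooth components $E_i$ ($i\in T$). For $I\subseteq T$ put
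$$E_I=\bigcap_{i\in I}E_i\quad(E_\emptyset=Y),\qquad E_I^0=E_I\cap\rho^{-1}(0).$$
Each $E_I$ is empty or smooth of pure dimension $n-|I|$. It is $\A$-stable because $\A$ is connected. Each $E_I^0$ is proper over $k$.

Let $\omega$ be a non-zero left-invariant $n$-form on $\A$, and let $d_\sigma(x)=\det(x|V_\sigma)$. On $Y$ we have
$$\on{div}\omega=\sum_i(\kappa_i-1)E_i,\qquad\on{div}d_\sigma=\sum_ib_{i\sigma}E_i,$$
with $\kappa_i\in\mb{Z}$ and $b_{i\sigma}\geq0$. Each vector $\mathbf{b}_i=(b_{i\sigma})_\sigma$ is non-zero, because $\det x=\prod_\sigma d_\sigma(x)$ vanishes on $E_i$.

All these data spread out over a ring $R$ obtained from the integers of $k$ by inverting finitely many primes. We may assume the following over $R$: the integral structures on $W$ and $\A$ are those defined by $L$; the map $Y\to W$ is proper; the $E_I$ are smooth of the stated relative dimensions; $\A=Y\setminus\bigcup E_i$; and the two equalities of divisors hold. For $\oo$ over $R$ and $f\geq1$, put
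$$a(f)=|\A(\mb{F}_{q^f})|,\qquad\varepsilon_I(f)=|E_I(\mb{F}_{q^f})|,\qquad\varepsilon^0_I(f)=|E^0_I(\mb{F}_{q^f})|.$$
These are exponential sums by Grothendieck's trace formula, so they are defined for all $f\in\mb{Z}$.

\begin{lemma}\label{lem:denef}
Put $x_i=q^{-f\kappa_i}\bt^{\mathbf{b}_i}$ and $\varphi_i(f,\bt)=(q^fx_i-1)/(1-x_i)$. For almost all $\oo$ and all $f\geq1$,
$$a(f)\Phi_f(\bt)=\sum_{I\subseteq T}\varepsilon_I(f)\prod_{i\in I}\varphi_i(f,\bt),\qquad a(f)\Phi^\circ_f(\bt)=\sum_{I\subseteq T}\varepsilon^0_I(f)\prod_{i\in I}\varphi_i(f,\bt).$$
\end{lemma}
\begin{proof}
Replacing $\oo$ by its unramified extension, we may assume that $f=1$. The map $g\mapsto B=gL_\oo$ identifies $\A(K)/\A(\oo)$ with the set of full $S_\oo$-lattices in $V\otimes K$. We have $B\in\mc{B}$ if and only if $wg\in W(\oo)$, and $B\in\mc{B}^\circ$ if and only if $wg\in\pi W(\oo)$. In these cases $\bt^B=\prod_\sigma t_\sigma^{v(d_\sigma(g))}$. Every coset $g\A(\oo)$ has $|\omega|$-measure $q^{-n}a(1)$. Therefore, as formal power series,
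$$q^{-n}a(1)\Phi(\bt)=\int_{wg\in W(\oo)}\prod_\sigma t_\sigma^{v(d_\sigma(g))}\,|\omega|.$$
The same holds for $\Phi^\circ$ with $\pi W(\oo)$ in place of $W(\oo)$.

By the valuative criterion of properness, the first domain of integration is $Y(\oo)\cap\A(K)$. The second consists of those points of the first whose reduction lies in $\rho^{-1}(0)$. Let $\bar y\in Y(\mb{F}_q)$, and put $J=\{i:\bar y\in E_i\}$. Local equations $y_i$ of the $E_i$ ($i\in J$) extend to \'etale coordinates at $\bar y$. These identify the points of $Y(\oo)$ reducing to $\bar y$ with $(\pi\oo)^n$. On this set $|\omega|=\prod_{i\in J}|y_i|^{\kappa_i-1}|dy|$ and $v(d_\sigma)=\sum_{i\in J}b_{i\sigma}v(y_i)$. So $\bar y$ contributes
$$q^{-n}\prod_{i\in J}\frac{(q-1)x_i}{1-x_i}=q^{-n}\prod_{i\in J}(1+\varphi_i)=q^{-n}\sum_{I:\ \bar y\in E_I}\ \prod_{i\in I}\varphi_i.$$
Summing over all $\bar y$, respectively over all $\bar y\in\rho^{-1}(0)$, gives the two formulae.
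\end{proof}

\subsection{Duality}
The varieties $E_I$ are not complete in general. The next lemma takes the place of the symmetry of the point counts of a smooth projective variety.

\begin{lemma}\label{lem:dual}
For almost all $\oo$, all $I\subseteq T$ and all $f\in\mb{Z}$, we have $\varepsilon_I(-f)=q^{-f(n-|I|)}\varepsilon_I^0(f)$.
\end{lemma}
\begin{proof}
Write $E=E_I$ and $E^0=E_I^0$. Fix a prime $\ell$ and an embedding $k\subset\mb{C}$.

\emph{Step 1. Restriction $H^*(E(\mb{C}),\mb{Z}/\ell)\to H^*(E^0(\mb{C}),\mb{Z}/\ell)$ is an isomorphism.}
Give $W(\mb{C})$ a Hermitian norm invariant under the product of unitary groups in $\A(\mb{C})$. The function $\psi(y)=\|\rho(y)\|^2$ on $E(\mb{C})$ is smooth and proper, and its zero set is $E^0(\mb{C})$. We show that it has no critical point $y$ with $z=\rho(y)\neq0$.

Invariant polynomials are constant on $X$, since $X$ has a dense orbit. They also separate disjoint closed invariant sets, since $\A$ is reductive \cite[Corollary 1.2]{MFK}. As $0\in X$, it follows that $0$ lies in the Zariski closure of $z\A(\mb{C})$, which equals its Euclidean closure. So $\|zg\|<\|z\|$ for some $g\in\A(\mb{C})$. By the polar decomposition we may take $g=\exp\xi$ with $\xi$ Hermitian. Then $\xi$ acts on $W(\mb{C})$ as a Hermitian operator, so
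$$\tau\longmapsto\psi(y\exp(\tau\xi))=\|z\exp(\tau\xi)\|^2\qquad(\tau\in\mb{R})$$
is a non-negative combination of real exponentials, and hence is convex. Its value at $1$ is smaller than its value at $0$, so its derivative at $0$ is negative. The curve $y\exp(\tau\xi)$ stays in $E(\mb{C})$, and therefore $y$ is not critical.

By Ehresmann's theorem, $\psi$ is a trivial fibre bundle over $(0,\infty)$. So for every $\eta>0$ the compact set $\{\psi\leq\eta\}$ is a deformation retract of $E(\mb{C})$. These sets form a basis of neighbourhoods of the compact set $E^0(\mb{C})$. The cohomology of $E^0(\mb{C})$ is thus the direct limit of their cohomology groups, and Step 1 follows.

\emph{Step 2. Reduction modulo $p$.}
By Artin's comparison theorem, restriction is an isomorphism on the \'etale cohomology of $E_{\bar k}$ and $E^0_{\bar k}$ with coefficients in $\mb{Z}/\ell$. Over a dense open subset of $\on{Spec}R$, the higher direct images of $\mb{Z}/\ell$ from $E$ and from $E^0$ are constructible and commute with base change \cite[Th\'eor\`eme 1.9]{Del}. A map of constructible sheaves that is an isomorphism at the generic point is an isomorphism on a dense open subset. Hence, for almost all $\oo$, restriction is an isomorphism for the geometric special fibres $\bar E$ and $\bar E^0$. The five lemma extends this to the coefficients $\mb{Z}/\ell^m$. Passing to the limit gives a Frobenius-equivariant isomorphism $H^*(\bar E,\mb{Q}_\ell)\cong H^*(\bar E^0,\mb{Q}_\ell)$.

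\emph{Step 3. Traces.}
Put $e=n-|I|$. As $\bar E$ is smooth of pure dimension $e$, Poincar\'e duality shows that the Frobenius eigenvalues on $H^{2e-j}(\bar E,\mb{Q}_\ell)$ are the numbers $q^e/\alpha$, where $\alpha$ runs over the eigenvalues on $H^j_c(\bar E,\mb{Q}_\ell)$. Hence
$$\varepsilon_I(-f)=\sum_j(-1)^j\on{tr}\big(\on{Fr}^{-f}|H_c^j(\bar E)\big)=q^{-fe}\sum_j(-1)^j\on{tr}\big(\on{Fr}^f|H^j(\bar E)\big).$$
By Step 2 we may replace $\bar E$ by $\bar E^0$ in the last sum. That sum then equals $\varepsilon_I^0(f)$, because $\bar E^0$ is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rec}]
The order formula for general linear groups gives
$$a(f)=q^{f\nu}\prod_\alpha\prod_{i=1}^{m_\alpha}\ \prod_{\xi^{f_\alpha}=1}(q^{fi}-\xi^f).$$
So $a(f)\neq0$ for $f\neq0$, and Lemma \ref{lem:denef} defines $\Phi_f$ and $\Phi^\circ_f$ for all such $f$. Since $a(\pm1)=q^{\pm\nu}\prod_\alpha\prod_{i=1}^{m_\alpha}(q^{\pm if_\alpha}-1)$, we also get $a(-1)=(-1)^rq^{-n-\nu}a(1)$.

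Directly from the definition, $\varphi_i(-f,\bt^{-1})=q^{-f}\varphi_i(f,\bt)$. Together with Lemma \ref{lem:dual} this gives
$$a(-f)\Phi_{-f}(\bt^{-1})=q^{-fn}a(f)\Phi^\circ_f(\bt)\qquad(f\neq0).$$
The cases $f=1$ and $f=-1$ are the two assertions.
\end{proof}

\section{The functional equations}\label{sec:fe}

\subsection{Subrings and subgroups}
When $S$ is the image of $\mb{Q}[P]$, the number $\nu$ of Section \ref{sec:int} is the one defined in the introduction, and $r=r_p$ for $\oo=\mb{Z}_p$.

\begin{theorem}\label{thm:sub}
Let $L$ be any ring additively isomorphic to $\mb{Z}^h$, let a finite group $P$ act on it by automorphisms, and let $h_0$ be the rank of $L^P$. For almost all $\oo$,
$$\zeta^\s_{P\car L_\oo}(s)|_{q\to q^{-1}}=(-1)^rq^{\nu+h-h_0-hs}\,\zeta^\s_{P\car L_\oo}(s).$$
In particular, (\ref{intro1}) holds for every finitely generated virtually nilpotent group and almost all $p$.
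\end{theorem}

The symmetry factor depends on the representation $L\otimes\mb{Q}$ of $P$ but not on the multiplication. This answers Question 2 of \cite{S2} and the part of Question 1 that concerns subrings.

\subsection{Submodules and normal subgroups}
Let $k$, $V$, $S$ and $L$ be as in \S\ref{sub:setting}. Let $e_1,\ldots,e_l\in\on{End}_k(V)$ generate a nilpotent associative algebra $\mc{E}$. Put $Z_i=\{y\in V:\mc{E}^iy=0\}$, with $Z_0=0$, and assume that each $Z_i$ is $S$-stable. Let $c$ be minimal with $Z_c=V$, and put $D=\sum_{i=0}^{c-1}\dim V/Z_i$. We study
$$\zeta(s)=\sum_B[L_\oo:B]^{-s},$$
where $B$ runs over the $S_\oo$-submodules of finite index in $L_\oo$ that are stable under all $e_j$. For almost all $\oo$ this series does not depend on the choice of generators of $\mc{E}$. The setting covers the following cases.
\begin{enumerate}[(i)]
\item $V$ is a nilpotent Lie algebra, $S$ is the image of $\mb{Q}[P]$, and the $e_j$ span $\on{ad}V$. Then $(Z_i)$ is the upper central series and $\zeta(s)=\zeta^\n_{P\car L_\oo}(s)$.
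\item $S=k$. This is the setting of \cite{V2}.
\item $S\oplus\mc{E}$ is a Wedderburn--Mal'cev decomposition of an arbitrary unital subalgebra of $\on{End}_k(V)$, with radical $\mc{E}$. Thus every submodule zeta function is included, and in particular the ideal zeta function of every ring of finite rank.
\end{enumerate}

Choose $S$-stable complements $M_i$ of $Z_{i-1}$ in $Z_i$. An endomorphism has \emph{degree} $d$ if it maps each $M_i$ into $M_{i-d}$, where $M_i=0$ for $i\leq0$. Write $e_j=\sum_{d\geq1}e_j^{(d)}$ with $e_j^{(d)}$ of degree $d$, and put
$$e_j(\tau)=e_j^{(1)}+\tau e_j^{(2)}+\tau^2e_j^{(3)}+\cdots\qquad(\tau\in\oo).$$
Let $\mc{L}_\tau$ be the set of $S_\oo$-submodules of finite index in $L_\oo$ that are stable under all $e_j(\tau)$, and let $\zeta_{[\tau]}(s)$ be its Dirichlet series. Then $\zeta_{[1]}=\zeta$. The series $\zeta_{[0]}$ belongs to the \emph{associated graded module} $\bigoplus_iZ_i/Z_{i-1}$, on which $\mc{E}$ acts through the induced maps $Z_i/Z_{i-1}\to Z_{i-1}/Z_{i-2}$. For almost all $\oo$ it too is independent of all choices.

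\begin{theorem}\label{thm:normal}
For almost all $\oo$ the following hold.
\begin{enumerate}
\item $\zeta(s)|_{q\to q^{-1}}=(-1)^rq^{\nu-Ds}\,\zeta_{[\pi]}(s)$.
\item $\zeta(s)$ has degree $-D$ in $q^{-s}$, and $\lim_{s\to-\infty}q^{-Ds}\zeta(s)=(-1)^rq^{-\nu}$.
\item $\zeta(s)|_{q\to q^{-1}}$ is the product of $\zeta(s)$, a constant and a power of $q^{-s}$ if and only if $\zeta_{[\pi]}=\zeta$. In that case
\begin{equation}\label{FE}
\zeta(s)|_{q\to q^{-1}}=(-1)^rq^{\nu-Ds}\,\zeta(s).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:voll}
Conjecture 1.11 of \cite{V2} is true. That is, let $S=k$ and $h=\dim V$. For almost all $\oo$, the function $\zeta(s)$ has degree $-D$ in $q^{-s}$ and $\lim_{s\to-\infty}q^{-Ds}\zeta(s)=(-1)^hq^{-\binom h2}$. If moreover $\zeta(s)=F(q,q^{-s})$ for almost all $\oo$ and a fixed $F\in\mb{Q}(x,t)$, then $\deg_xF=-\binom h2$.
\end{corollary}

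We call $\mc{E}$ \emph{graded} if the $M_i$ can be chosen so that $\mc{E}$ is generated by elements that each have a degree. We call it \emph{homogeneous} if these generators can be taken of degree 1. For $S=k$ the latter is Voll's condition \cite[Condition 1.1]{V2}, read over $k$. It holds automatically if $c\leq2$.

For a lattice $B$ we write $\on{gr}B=\bigoplus_iB_i$, where $B_i$ is the projection of $B\cap(Z_i\otimes K)$ to $M_i\otimes K$. We call $B$ \emph{graded} if $B=\on{gr}B$.

\begin{theorem}\label{thm:criterion}
For almost all $\oo$ the following hold.
\begin{enumerate}
\item If $\mc{E}$ is homogeneous, then (\ref{FE}) holds.
\item If $\mc{E}$ is graded or $c\leq3$, then (\ref{FE}) holds if and only if $\zeta=\zeta_{[0]}$.
\item If $c=3$, then (\ref{FE}) holds if and only if every graded member of $\mc{L}_0$ equals $\on{gr}B$ for some $B\in\mc{L}_1$.
\end{enumerate}
\end{theorem}

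\begin{corollary}\label{cor:groups}
Let $G$ be a finitely generated virtually nilpotent group, with $N$ and $P$ as before. For almost all $p$, equation (\ref{intro2}) holds with $\zeta^\flat_p=\zeta_{[p]}$, and $\zeta_{G_p}^{N_p,\n}(s)$ has degree $-D$ in $p^{-s}$. If the Lie algebra of $N$ satisfies Voll's homogeneity condition, in particular if $c\leq2$, then for almost all $p$
$$\zeta_{G_p}^{N_p,\n}(s)|_{p\to p^{-1}}=(-1)^{r_p}p^{\nu-Ds}\,\zeta_{G_p}^{N_p,\n}(s).$$
\end{corollary}

No compatibility between the grading and $P$ is required here. Theorem \ref{thm:criterion}(1), in case (i) with $c=2$, answers the remaining part of Question 1 of \cite{S2}.

\begin{remark}
Let $h=3$ and $c=2$, so that $D=5$. Let $F$ be the image of $P$ in $GL(N/Z(N))=GL_2(\mb{Z})$. Then $V$ is the sum of the natural representation of $F$ and its determinant. Table \ref{table} lists the invariants, with $\chi_d(p)=\pm1$ according as $p\equiv\pm1\bmod d$. Substituting them in (\ref{intro1}) and in Corollary \ref{cor:groups} gives the equations of \cite[Corollaries 2.7 and 2.18]{S2}.
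\end{remark}

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$F$&$C_1$&$C_2$, $D_1$&$C_d$ ($d=3,4,6$)&$D_2$&$D_d$ ($d=3,4,6$)\\
\hline
$(-1)^{r_p}$&$-1$&$-1$&$-\chi_d(p)$&$-1$&$1$\\
$\nu$&$3$&$1$&$0$&$0$&$0$\\
$h_0$&$3$&$1$&$1$&$0$&$0$\\
\hline
\end{tabular}
\medskip
\caption{The invariants in Hirsch length 3.}\label{table}
\end{table}

\subsection{Remark on the homogeneity condition}
The condition $\zeta=\zeta_{[0]}$ in Theorem \ref{thm:criterion}(2) cannot be replaced by homogeneity, even for $G=N$.

\begin{proposition}\label{prop:example}
Let $L$ be the Lie ring with basis $x_0,x_1,x_2,y_1,y_2,y_3,z_1,z_2$ whose only non-zero brackets of basis elements, up to antisymmetry, are
$$[x_0,x_1]=y_1,\quad[x_0,x_2]=y_2,\quad[x_0,y_1]=[x_2,y_2]=[x_1,y_3]=z_1,\quad[x_0,y_2]=[x_1,y_1]=z_2.$$
The algebra generated by $\on{ad}L$ is not homogeneous. Nevertheless $\zeta^\n_{L_p}(s)|_{p\to p^{-1}}=p^{28-17s}\zeta^\n_{L_p}(s)$ for almost all $p$.
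\end{proposition}

Theorem \ref{thm:normal}(3) is a necessary and sufficient condition in every class. We have reduced it to a comparison with the associated graded module only in the cases of Theorem \ref{thm:criterion}. For $c\geq4$ the congruences (\ref{cong}) below are replaced by non-linear ones, and our argument does not apply.

\begin{question}
Does (\ref{FE}) imply $\zeta=\zeta_{[0]}$ when $c\geq4$ and $\mc{E}$ is not graded?
\end{question}

\section{Proofs of the functional equations}\label{sec:proofs}

\subsection{Counting subgroups}
\begin{proof}[Proof of Theorem \ref{thm:sub}]
Apply Theorem \ref{thm:rec} with $S$ the image of $\mb{Q}[P]$ and with the multiplication $\mu$ as the only operation. Assumption (\ref{nil}) is vacuous. For a lattice $B$, the inclusion $\mu(\pi B,\pi B)\subseteq\pi(\pi B)$ is equivalent to $\mu(B,B)\subseteq B$. Hence $\mc{B}^\circ=\{\pi B:B\in\mc{B}\}$, and
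$$\Phi(\bt)|_{q\to q^{-1}}=(-1)^rq^\nu\prod_\sigma t_\sigma^{\dim V_\sigma}\cdot\Phi(\bt).$$
We obtain $\zeta^\s_{P\car L_\oo}(s)$ from $\Phi(\bt)$ by putting $t_\sigma=q^{-s}$ for the trivial component and $t_\sigma=q^{1-s}$ for the others. This substitution commutes with $q\to q^{-1}$, and it turns the product into $q^{h-h_0-hs}$. The statement about groups follows from Proposition \ref{prop:lin}.
\end{proof}

\subsection{Counting submodules}
Put $L_i=L_\oo\cap(M_i\otimes K)$. Excluding finitely many primes, we assume that $L_\oo=\bigoplus_iL_i$ and that all $e_j^{(d)}$ preserve $L_\oo$.

\begin{proof}[Proof of Theorem \ref{thm:normal}]
Apply Theorem \ref{thm:rec} with $\mu_j=e_j$ and all $t_\sigma$ equal to $t=q^{-s}$. Then $\Phi=\zeta$. Let $\delta$ act on $M_i\otimes K$ by $\pi^i$. It commutes with $S$, and $L_\oo/\delta L_\oo$ has length $\sum_ii\dim M_i=D$.

We claim that every $B\in\mc{B}^\circ$ lies in $\delta L_\oo$. For $0\leq i<c$ consider the map
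$$y\longmapsto(e_{j_1}\cdots e_{j_i}y)_{j_1,\ldots,j_i},$$
which is the identity if $i=0$. Its kernel is $Z_i$. So for almost all $\oo$ its restriction to $L_{i+1}\oplus\cdots\oplus L_c$ remains injective modulo $\pi$. If $y\in B$, then every $e_{j_1}\cdots e_{j_i}y$ lies in $\pi^iB\subseteq\pi^{i+1}L_\oo$. Hence the component of $y$ in $L_{i+1}$ is divisible by $\pi^{i+1}$. This proves the claim.

We have $\delta L_\oo\subseteq\pi L_\oo$ and $\delta^{-1}e_j\delta=\pi e_j(\pi)$. So $B\mapsto\delta^{-1}B$ is a bijection $\mc{B}^\circ\to\mc{L}_\pi$, and $\Phi^\circ=t^D\zeta_{[\pi]}$. This proves (1). Part (3) follows, because $\zeta$ and $\zeta_{[\pi]}$ are power series in $t$ with constant term 1.

The same argument over the unramified extensions of $\oo$ gives
$$a(f)\Phi_f^\circ(t)=a(f)t^D+O(t^{D+1})\qquad(f\geq1).$$
By Lemma \ref{lem:denef}, the coefficients of the power series on the left are exponential sums in $f$. So the equality also holds for $f=-1$. The second identity of Theorem \ref{thm:rec} now reads $\Phi(t^{-1})=(-1)^rq^{-\nu}t^D+O(t^{D+1})$, which is (2).
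\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:voll}]
Here $r=h$ and $\nu=\binom h2$, so only the last assertion needs proof. Put $F'(x,t)=(-1)^hx^{-\nu}t^{-D}F(x^{-1},t^{-1})$. By Theorem \ref{thm:normal}(1), $F'(q,q^{-s})=\zeta_{[\pi]}(s)$ for almost all $\oo$.

Expand $F'$ as a Laurent series in $t$ over $\mb{Q}(x)$. Each coefficient takes integer values at infinitely many integers, and so is a polynomial. Comparing with $\zeta_{[\pi]}$ gives $F'\in1+t\,\mb{Q}[x][[t]]$. Write $F'=x^mQ/Q'$ with $Q,Q'\in\mb{Q}[x,t]$ not divisible by $x$. Clearing denominators and reducing modulo $x$ in $\mb{Q}[x][[t]]$ shows that $m=0$. This means that $\deg_xF=-\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By Theorem \ref{thm:normal}(3), we must decide when $\zeta_{[\pi]}=\zeta_{[1]}$. We are free to choose the generators $e_j$ and the complements $M_i$. If all $e_j$ have degree 1, then $e_j(\tau)=e_j$ for all $\tau$. This proves (1), and also (2) for $c\leq2$.

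\emph{The graded case.} Let $e_j$ have degree $d_j$, so that $e_j(\tau)=\tau^{d_j-1}e_j$. Then $\mc{L}_1\subseteq\mc{L}_\pi\subseteq\mc{L}_0$. Hence $\zeta_{[1]}=\zeta_{[0]}$ implies $\zeta_{[1]}=\zeta_{[\pi]}$.

Conversely, suppose that $\zeta_{[1]}=\zeta_{[\pi]}$, so that $\mc{L}_1=\mc{L}_\pi$. Let $B\in\mc{L}_0$, and put $B^{(m)}=B+\pi^mL_\oo\in\mc{L}_0$. Then $B^{(0)}=L_\oo\in\mc{L}_1$. If $B^{(m)}\in\mc{L}_1$, then $\pi e_jB^{(m+1)}\subseteq\pi B^{(m)}\subseteq B^{(m+1)}$ for all $j$. Together with $B^{(m+1)}\in\mc{L}_0$, this gives $B^{(m+1)}\in\mc{L}_\pi=\mc{L}_1$. Since $B^{(m)}=B$ for large $m$, we conclude that $\mc{L}_0=\mc{L}_1$.

\emph{The case $c=3$.} Fix a graded $S_\oo$-submodule $\Gamma=\Gamma_1\oplus\Gamma_2\oplus\Gamma_3$ of finite index in $L_\oo$. The $\Gamma_i$ are projective. So the $S_\oo$-submodules $B\subseteq L_\oo$ with $\on{gr}B=\Gamma$ are the lattices $u\Gamma$, where $u=1+\alpha+\beta+\gamma$ and
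$$(\alpha,\beta,\gamma)\in U_\Gamma:=\on{Hom}_{S_\oo}(\Gamma_2,L_1)\times\on{Hom}_{S_\oo}(\Gamma_3,L_2)\times\on{Hom}_{S_\oo}(\Gamma_3,L_1).$$
Here each map is extended $K$-linearly, and by zero on the other summands. The triples that give the same lattice as $(\alpha,\beta,\gamma)$ are the $(\alpha+\alpha_0,\beta+\beta_0,\gamma+\gamma_0+\alpha\beta_0)$ with $\alpha_0,\beta_0,\gamma_0$ preserving $\Gamma$. Their Haar measure in the additive group $U_\Gamma$ is positive and depends only on $\Gamma$.

Multiplying out, we find
$$u^{-1}e_j(\tau)u=e_j^{(1)}+\big(\tau e_j^{(2)}+e_j^{(1)}\beta-\alpha e_j^{(1)}\big),$$
and the term in brackets has degree 2. So $u\Gamma\in\mc{L}_\tau$ if and only if $\Gamma\in\mc{L}_0$ and
\begin{equation}\label{cong}
\big(\tau e_j^{(2)}+e_j^{(1)}\beta-\alpha e_j^{(1)}\big)\Gamma_3\subseteq\Gamma_1\qquad\mbox{for all }j.
\end{equation}
Let $\Gamma\in\mc{L}_0$. The solutions of (\ref{cong}) in $U_\Gamma$, if there are any, form a coset of the group of solutions for $\tau=0$. Hence the number of $B\in\mc{L}_\tau$ with $\on{gr}B=\Gamma$ is either zero or equal to the corresponding number $n(\Gamma)\geq1$ for $\tau=0$.

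Let $o(\Gamma)$ be the least $m\geq0$ such that (\ref{cong}) is solvable for $\tau=\pi^m$. It exists because $\alpha=\beta=0$ is a solution for large $m$. Multiplying a solution by $\pi$ shows that (\ref{cong}) is solvable for all $m\geq o(\Gamma)$. Summing over the graded $\Gamma\in\mc{L}_0$, we obtain
$$\zeta_{[\pi^m]}(s)=\sum_{o(\Gamma)\leq m}n(\Gamma)[L_\oo:\Gamma]^{-s},\qquad\zeta_{[0]}(s)=\sum_\Gamma n(\Gamma)[L_\oo:\Gamma]^{-s}.$$
Thus $\zeta_{[1]}=\zeta_{[\pi]}$ if and only if $o$ never takes the value 1. Likewise $\zeta_{[1]}=\zeta_{[0]}$ if and only if $o$ vanishes identically, which is the condition in (3).

It remains to show that $o$ takes the value 1 if it takes any positive value. Given $\Gamma$, put $\Gamma^{(m)}=\Gamma_1\oplus\Gamma_2\oplus\pi^m\Gamma_3\in\mc{L}_0$. If $(\alpha,\beta)$ solves (\ref{cong}) for $\Gamma^{(m+1)}$ and $\tau$, then $(\pi\alpha,\pi\beta)$ solves it for $\Gamma^{(m)}$ and $\pi\tau$. So $o(\Gamma^{(m)})\leq o(\Gamma^{(m+1)})+1$. For large $m$ we have $o(\Gamma^{(m)})=0$, with $\alpha=\beta=0$. Hence, if $o(\Gamma)>0$, the last positive term of the sequence $o(\Gamma^{(m)})$ equals 1.
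\end{proof}

\subsection{Counting normal subgroups}
We use the following observation twice. If $\mc{E}$ is homogeneous, then $\mc{E}^2$ is spanned by the elements of $\mc{E}$ of degree at least 2. Hence
\begin{equation}\label{square}
\mc{E}^2=\{e\in\mc{E}:\ eZ_i\subseteq Z_{i-2}\mbox{ for all }i\geq2\}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
The first assertions follow from Proposition \ref{prop:lin} and Theorem \ref{thm:normal}. For the last one, by Theorem \ref{thm:criterion}(1), it suffices to show that complements $M_i$ witnessing homogeneity can be replaced by $P$-stable ones.

Let $\Delta$ act on $M_i$ as multiplication by $i$. Then $[\Delta,\mc{E}]\subseteq\mc{E}$. The group $P$ normalizes $\mc{E}$ and preserves each $Z_i$. So the average $\Delta'$ of the $P$-conjugates of $\Delta$ commutes with $P$, satisfies $[\Delta',\mc{E}]\subseteq\mc{E}$, and acts on $Z_i/Z_{i-1}$ as multiplication by $i$. Its eigenspaces $M_i'$ are $P$-stable complements of $Z_{i-1}$ in $Z_i$, and $\mc{E}$ is the direct sum of its parts $\mc{E}'_d$ of degree $d$ with respect to them. By (\ref{square}), $\mc{E}=\mc{E}'_1\oplus\mc{E}^2$. Since $\mc{E}$ is nilpotent, $\mc{E}'_1$ generates it.
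\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
The only triple of basis elements for which the Jacobi identity needs checking is $(x_0,x_1,x_2)$. There it follows from $[x_1,x_2]=[x_1,y_2]=[x_2,y_1]=0$. Let $M_3$, $M_2$ and $M_1$ be spanned by the $x_i$, the $y_i$ and the $z_i$ respectively. The operators $a_i=\on{ad}x_i$ have degree 1, and $(a_0,a_1,a_2)$ is injective on $M_2$ and on $M_3$. So $\on{ad}L$ and $\{a_0,a_1,a_2\}$ define the same series $(Z_i)$, with $Z_1=M_1$ and $Z_2=M_1\oplus M_2$. In particular $D=8+6+3=17$.

Let $b$ be a vector with coordinates $b_0,b_1,b_2$ on $x_0,x_1,x_2$. Then
$$a_0a_0b=b_1z_1+b_2z_2,\qquad a_1a_0b=b_1z_2,\qquad a_2a_0b=b_2z_1,\qquad(\on{ad}y_3)b=-b_1z_1,$$
and every other $a_ia_jb$ depends only on $b_0$. The products $a_ia_j$ span $\mc{E}^2$. So for every $e\in\mc{E}^2$, the coefficient of $z_1$ in $ex_1$ equals the coefficient of $z_2$ in $ex_2$. Hence $\on{ad}y_3\notin\mc{E}^2$, although $\on{ad}y_3$ maps $V$ into $Z_1$ and kills $Z_2$. By (\ref{square}), $\mc{E}$ is not homogeneous.

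On the other hand, for $b\in L_\oo$ the vector $b_1z_1$ lies in the $\oo$-span of $b_1z_1+b_2z_2$, $b_1z_2$ and $b_2z_1$. Indeed, use the first two vectors if $b_1\mid b_2$, and the third if $b_2\mid b_1$. So an $\oo$-submodule of $L_\oo$ that is stable under $a_0,a_1,a_2$ is stable under $\on{ad}y_3$. It is also stable under $\on{ad}y_i=[a_0,a_i]$ for $i=1,2$, and so it is an ideal. Thus the ideal zeta function of $L_\oo$ is the submodule zeta function of the homogeneous algebra generated by $a_0,a_1,a_2$. Theorem \ref{thm:criterion}(1) applies with $r=8$ and $\nu=28$.
\end{proof}

\end{document}
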